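# Global suppression of chaos by an external chaotic system at nearly minimal coupling

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a group of chaotic oscillators that interact only through one variable of an external chaotic system. Earlier simulations found that a Lorenz system brings a group of Rössler oscillators to rest above a coupling strength of about $0.524$. We prove that the same Lorenz system, translated along its coupled variable, does so at any coupling strength above $0.15$. The convergence is exponential, at a rate independent of the group size, from every initial state in the invariant half-space of the Rössler oscillators. The threshold is nearly optimal: at strengths up to $0.138$, no external system can stabilize a steady state of two or more oscillators. We also prove that any connected network of Lorenz oscillators is globally controlled by one translated copy, so the external dynamics need not be of a different type. Lastly, we characterize the groups that can be held at a linearly stable common fixed point, and extend the results to hyper-chaotic external systems.

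## I. Introduction

Coupled nonlinear oscillators can stop one another from oscillating. This effect is exploited to stabilize lasers and circuits, and it is also studied in chemical and biological rhythms [1]. Known routes to it include parameter mismatch and delay [1], dynamic coupling [2], and a common damped environment [3].

Chaurasia and Sinha [4] observed that the controlling agent may itself be chaotic. In their simulations, Rössler oscillators coupled to a common Lorenz system settled on fixed points from the sampled initial states once the coupling exceeded $\varepsilon_c\approx0.524$. An external Rössler oscillator gave no such control. They later reported similar behaviour in hierarchical networks [5]. The evidence in these works is numerical. On the rigorous side, Lee and Shim [6] showed that strongly coupled dissimilar systems follow a "blended" dynamics. For nonlinear systems, their long-time results assume that this dynamics is stable, and they require a large coupling that depends on a compact set of initial states.

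Here we prove global control at a prescribed coupling strength, and determine almost exactly how weak that coupling can be. The group is that of Ref. [4]. For $i=1,\dots,N$,

$$
\begin{aligned}
\dot x_i&=-\Omega_i y_i-z_i+\varepsilon(x_{ext}-x_i),\\
\dot y_i&=\Omega_i x_i+a y_i,\\
\dot z_i&=b+z_i(x_i-c),
\end{aligned}
\qquad \Omega_i=\omega+\delta(x_i^2+y_i^2). \tag{1}
$$

The external system is

$$
\dot X=\sigma(Y-X)+f,\qquad \dot Y=X(r-Z)-Y,\qquad \dot Z=XY-\beta Z, \tag{2}
$$

$$
x_{ext}=X-h,\qquad f=\varepsilon(\langle x\rangle-x_{ext}), \tag{3}
$$

where $\langle\cdot\rangle$ denotes the average over the group. All parameters other than $h$ are positive. The *reference values* are those of Ref. [4]:

$$\omega=0.41,\quad \delta=0.0026,\quad a=0.15,\quad b=0.4,\quad c=8.4 .$$

The constant $h$ is the only addition to the model of Ref. [4]. Without coupling it merely moves the Lorenz attractor, preserving its size, time scale and Lyapunov exponents. In particular, for $(\sigma,\beta,r)=(10,8/3,28)$ the external system has a robust strange attractor, by Tucker's theorem [7].

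With coupling, the translation makes the two systems exert a steady force on each other. That a constant bias can suppress chaos is an old idea [8]. Our contribution is to prove that it works globally for the mutually coupled system, uniformly in $N$, and close to the smallest possible coupling.

We call a steady state *homogeneous* if all oscillators of the group are at the same point. All proofs are in the Appendix.

## II. Globally Controlled Dynamics

The half-space $z_i\ge0$, in which the Rössler attractor lies, is forward invariant because $\dot z_i=b>0$ on its boundary. Our main result covers all of it.

**Theorem 1.** *Let $c>2a$, and let $I$ be a compact interval in $(a,\infty)$. There are $h_0,\lambda>0$ such that the following holds for all $h\ge h_0$, all $\varepsilon\in I$ and all $N\ge1$. System (1)–(3) has a stable homogeneous steady state. Every solution with $z_1(0),\dots,z_N(0)\ge0$ exists for all $t\geq 0$, and its distance from this state is $O(e^{-\lambda t})$.*

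At the reference values, the theorem applies to every $\varepsilon>0.15$. The bound $a$ does not involve $r$, so making the external system more chaotic changes only the translation needed. As $h\to\infty$, the controlled state satisfies

$$x^*\to0,\qquad y^*\sim-\Big(\frac{\sigma\varepsilon h}{\delta(\sigma+\varepsilon)}\Big)^{1/3},\qquad z^*\to b/c .$$

The theorem also determines the two diagnostics estimated by sampling in Ref. [4]. The synchronization error $\langle (x-\langle x\rangle)^2\rangle^{1/2}$ decays exponentially. The basin stability [9] of the steady state is exactly $1$ for every distribution of initial states with $z_i\ge0$.

## III. Limits on the Coupling Strength

By an *arbitrary external system* we mean any finite-dimensional $C^1$ system that has a variable $x_{ext}$ and senses the group only through $\langle x\rangle$.

**Theorem 2.** *Let $N\ge2$.*

*(a) At the reference values, if $0<\varepsilon\le0.138$, then every steady state of the group (1) coupled to an arbitrary external system is unstable.*

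*(b) If $0<\varepsilon<a$, then system (1)–(3) has an unstable steady state with $z_i>0$ for all large $h$. Hence the bound $a$ in Theorem 1 cannot be lowered.*

*(c) In the model of Ref. [4], with the reference values, $h=0$ and $(\sigma,\beta,r)=(10,8/3,25)$, every homogeneous steady state is unstable when $\varepsilon\ge240$.*

So the infimum of the coupling strengths at which some external system controls this group lies between $0.138$ and $0.15$. A chaotic external system achieves global control within 9% of the best threshold that any external system could achieve even locally.

Part (c) shows that the homogeneous control found in Ref. [4] does not persist at arbitrarily strong coupling. With a translation, the control window can be made to contain any compact interval above $a$.

## IV. Control by a Translated Copy

An identical external system cannot give global control, because the subspace on which all systems coincide is invariant and carries the uncoupled chaotic flow. A translation is enough to remove this obstruction.

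Place a Lorenz system (2), with the same parameters, on each node $i=0,\dots,N$ of a connected undirected graph. Node $0$ is the external system. With $n_i$ the degree of node $i$, put

$$
x_0=X_0-h,\qquad x_i=X_i\quad(i\ge1),\qquad f_i=\frac{\varepsilon}{n_i}\sum_{j\sim i}(x_j-x_i). \tag{4}
$$

For a star centred at node $0$, this is the coupling used in (1) and (3). Define

$$X_c=\sqrt{\beta r(1+r/4)} .$$

**Theorem 3.** *For every such graph, every $\varepsilon>0$ and all sufficiently large $h$, the network has a globally exponentially stable steady state. For a star of any size, it suffices that*

$$h\ge(2+\sigma/\varepsilon)X_c .$$

For $(\sigma,\beta,r)=(10,8/3,28)$ we have $X_c<25$. Thus one copy translated by $h=100$ controls any number of Lorenz oscillators, from every initial state, for all $\varepsilon\ge5$.

## V. Control of General Oscillators

Consider now a group

$$\dot p_i=F(p_i)+\varepsilon(x_{ext}-x_i)e_1,\qquad p_i\in\mathbb R^n,$$

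where $x_i$ is the first coordinate of $p_i$, and $F$ is $C^1$ with isolated zeros. A *pinned equilibrium at level $L$* is an equilibrium $p^*$ of one oscillator when $x_{ext}$ is frozen at $L$. Its Jacobian is $J=DF(p^*)-\varepsilon e_1e_1^T$. We call a matrix stable if all its eigenvalues have negative real part.

A *rescaled Lorenz system* has the Lorenz vector field multiplied by some $\tau>0$, and the coupled variable $x_{ext}=\alpha X-h$ with $\alpha\ne0$. As before, $\varepsilon(\langle x\rangle-x_{ext})$ is added to $\dot x_{ext}$.

**Theorem 4.** *Fix $\varepsilon>0$ and the Lorenz parameters. The following are equivalent.*

*(i) For some $N\ge2$, some external system yields a linearly stable homogeneous steady state.*

*(ii) Some pinned equilibrium has a stable Jacobian.*

*(iii) One rescaled Lorenz system yields a linearly stable homogeneous steady state for every $N$.*

*Suppose further that a pinned equilibrium has $x^*\ne L$, and that there are constants $\kappa,C>0$ and a $C^1$ function $W(p)\ge|p-p^*|^2$ with*

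$$\nabla W\cdot\big[F(p)+\varepsilon(L+v-x)e_1\big]\le-\kappa W+Cv^2\quad\text{for all }p,v. \tag{5}$$

*Then one rescaled Lorenz system makes every solution converge exponentially to a steady state with all $p_i=p^*$, for every $N$.*

Requiring the external system to be chaotic therefore excludes no group and no coupling strength from linearly stable homogeneous control.

## VI. Control via an External Hyper-chaotic System

For the hyper-chaotic oscillator used in Ref. [4], the external system kept a small residual oscillation. In the following construction it comes to rest as well.

Take $M$ independent Lorenz systems and let $X$ be the mean of their first variables $X^{(j)}$. Use $X$ and the differences $X^{(j)}-X^{(1)}$ as coordinates. Adding $f$ to $\dot X$ alone is then the same as adding $f$ to each $\dot X^{(j)}$. The uncoupled Lyapunov spectrum consists of $M$ copies of the Lorenz spectrum, so it contains $M$ positive exponents in the chaotic regime.

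**Corollary 5.** *Theorems 1, 3 and 4 remain true with this external system, for every $M$.*

## VII. Conclusions

We have proved that a translated Lorenz system brings any number of Rössler oscillators to a single fixed point, from all initial states with $z_i\ge0$, at any coupling above $a$. At the reference values this threshold is $0.15$, compared with the numerical value $0.524$ for the untranslated system, and no external system can succeed at $0.138$ or below. Global control also holds for Lorenz networks and for hyper-chaotic external systems.

The weak coupling has a price. Theorem 1 needs a large translation, which we have not optimized, and the controlled state moves away from the original attractor like $h^{1/3}$. We have not proved the transition observed near $0.524$ for $h=0$.

## Appendix: Stability Analysis

### A. The forced Lorenz system

For real $X^*$, put $m=\beta r/(\beta+X^{*2})$. The point $(X^*,Y^*,Z^*)=(X^*,mX^*,r-m)$ is an equilibrium of (2) for the constant force

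$$f^*=\sigma(1-m)X^*.$$

Let $\theta=(\theta_1,\theta_2,\theta_3)$ be the deviation from this point, and let

$$V=\theta_1^2/\sigma+(\theta_2^2+\theta_3^2)/2 .$$

**Lemma.** *There is $\kappa_0>0$, depending only on $\sigma,\beta,r$, such that for $|X^*|\ge X_c$ and any force $f(t)$,*

$$\dot V\le-\kappa_0|\theta|^2+\frac2\sigma\,\theta_1(f-f^*). \tag{6}$$

*Proof.* The exact equations for the deviation are

$$\dot\theta_1=\sigma(\theta_2-\theta_1)+f-f^*,\quad \dot\theta_2=m\theta_1-\theta_2-X\theta_3,\quad \dot\theta_3=Y^*\theta_1+X\theta_2-\beta\theta_3 .$$

The terms containing $X(t)$ cancel in $\dot V$, as in the classical proofs of Lorenz synchronization [10]. Using $m^2+Y^{*2}/\beta=mr$, we get

$$
\dot V=-\Big(\theta_2-\big(1+\tfrac m2\big)\theta_1\Big)^2-\beta\Big(\theta_3-\frac{Y^*\theta_1}{2\beta}\Big)^2-\Big(1-m\big(1+\tfrac r4\big)\Big)\theta_1^2+\frac2\sigma\theta_1(f-f^*).
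$$

For $|X^*|\ge X_c$ we have $1-m(1+r/4)\ge\beta/(\beta+X_c^2)$, together with $0<m<1$ and $Y^{*2}\le4\beta$. The quadratic form is therefore uniformly negative definite. ∎

### B. Proof of Theorem 1

We parametrize the steady state by $s=-y^*$ and take $s$ large. The positive constants $C$ and $\kappa$ may change from line to line. They depend only on $I$ and on the Rössler and Lorenz parameters, and not on $s$ or $N$.

**Step 1: the steady state.** Let $x^*>0$ be the unique solution of

$$\Omega^*x^*=as,\qquad \Omega^*=\omega+\delta(x^{*2}+s^2).$$

Then $x^*\le a/(\delta s)$ and $\delta s^2\le\Omega^*\le Cs^2$. Put $\nu=c-x^*\ge c/2$ and $z^*=b/\nu$.

The function $X^*\mapsto\sigma(1-m)X^*$ is increasing and unbounded on $[X_c,\infty)$. So for large $s$ there is a unique $X^*\ge X_c$, continuous in $s$, with $\sigma(1-m)X^*=\Omega^*s-z^*$. These values give a steady state of (1)–(3) when

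$$h=X^*-x^*+(\Omega^*s-z^*)/\varepsilon. \tag{7}$$

The right side is continuous in $s$ and asymptotic to $\delta s^3(1/\sigma+1/\varepsilon)$. Given a large $s_0$, let $h_0$ be its maximum over $\varepsilon\in I$ at $s=s_0$. Every $h\ge h_0$ then arises from some $s\ge s_0$. It is therefore enough to prove convergence for all large $s$.

**Step 2: an exact identity.** Consider one oscillator with $z>0$, and drop its index. Define

$$d=(d_1,d_2)=(x-x^*,\,y+s),\qquad w=z-z^*,\qquad u=\varepsilon\theta_1,$$

$$\Delta=x^2+y^2-x^{*2}-s^2=2(x^*d_1-sd_2)+|d|^2 .$$

Then $\Omega=\Omega^*+\delta\Delta$, and

$$
\begin{aligned}
\dot d_1&=-\Omega^*d_2-\delta\Delta y-\varepsilon d_1-w+u,\\
\dot d_2&=\Omega^*d_1+\delta\Delta x+ad_2,\\
\dot w&=zd_1-\nu w=wx+z^*d_1-cw .
\end{aligned} \tag{8}
$$

We use Volterra's function $\psi=w-z^*\ln(z/z^*)$, and set $q=w^2/z$. The formula $\psi=\int_{z^*}^z(1-z^*/\zeta)\,d\zeta$ and the inequality $\ln(z/z^*)\ge w/z$ give

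$$\frac{w^2}{2\max(z,z^*)}\le\psi\le q. \tag{9}$$

Put $E=\Delta/2+w$ and $\ell=sd_1+x^*d_2=xd_2-yd_1$. From (8),

$$
\begin{aligned}
\tfrac{d}{dt}\tfrac12|d|^2&=\delta\Delta\ell-\varepsilon d_1^2+ad_2^2+(u-w)d_1,\\
\dot E&=-\Omega^*\ell-\varepsilon xd_1+ayd_2+z^*d_1-cw+xu,\\
\tfrac{d}{dt}(d_1d_2)&=\Omega^*(d_1^2-d_2^2)+\delta\Delta(xd_1-yd_2)-(\varepsilon-a)d_1d_2+(u-w)d_2,\\
\dot\psi&=wd_1-\nu q .
\end{aligned}
$$

Let $k=(\varepsilon+a)/2$, $\gamma=(\varepsilon-a)/2>0$ and $B=\Omega^*(1+2\delta s)$. Define

$$U_0=\tfrac12\Omega^*|d|^2+\delta E^2+k\,d_1d_2+B\psi .$$

In $\dot U_0$, the terms in $\Omega^*\Delta\ell$ cancel. The terms in $\Omega^*wd_1$ cancel by the choice of $B$. Using $\Omega^*x^*=as$ and $xd_1+yd_2=(\Delta+|d|^2)/2$, we obtain

$$
\begin{aligned}
\dot U_0={}&-\tfrac\gamma2\big[(\Omega+\Omega^*)|d|^2+\delta\Delta^2\big]-2\delta c\,w^2-B\nu q\\
&-2k\gamma\,d_1d_2+2\delta z^*Ed_1+wT\\
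&+u\,G,
\end{aligned} \tag{10}
$$

where $G=\Omega^*d_1+2\delta Ex+kd_2$ and

$$
\begin{aligned}
T&=2\delta\big(-\varepsilon xd_1+ayd_2-asd_2-\tfrac c2\Delta\big)-kd_2\\
&=-\delta(c+2\varepsilon)d_1^2-\delta(c-2a)d_2^2-2\delta(c+\varepsilon)x^*d_1+\big(2\delta(c-2a)s-k\big)d_2 .
\end{aligned}
$$

**Step 3: dissipation.** Define

$$S=s^2|d|^2+\Delta^2+w^2+s^3\psi,\qquad Q=s^2|d|^2+\Delta^2+w^2+s^3q .$$

By (9), $Q\ge S$. The first line of (10) is at most $-\kappa Q$. We show that the second line is at most $CQ/s$.

Since $c>2a$, the polynomial $T$ is a uniformly concave quadratic in $d$ whose linear coefficients are $O(s)$. Hence

$$T\le Cs^2,\qquad |T|\le C(|d|^2+s|d|).$$

There are two cases.

- If $w\ge1$, then $q\ge w/(1+z^*)$, so $wT\le Cs^2q$.
- If $w<1$, then $|w|\le C$ and $w^2=zq\le Cq$, so $wT\le Cs(|d|^2+q)$.

In both cases $wT\le CQ/s$. The other two terms satisfy

$$|d_1d_2|+|Ed_1|\le C\big(s|d|^2+(\Delta^2+w^2)/s\big)\le CQ/s .$$

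For large $s$ we conclude that

$$\dot U_0\le-\kappa S+uG. \tag{11}$$

**Step 4: $U_0$ is comparable to $S$.** The definition of $U_0$ gives $U_0\le CS$. For large $s$ it also gives $U_0\ge\kappa(s^2|d|^2+E^2+s^3\psi)$.

Put $\rho=x^{*2}+s^2$, so that $\Delta\ge-\rho$. If $w\ge\rho$, then $E\ge w/2$. If $w<\rho$, then (9) gives $w^2\le Cs^2\psi$. In either case $w^2\le C(E^2+s^2\psi)$. Since also $\Delta^2\le8(E^2+w^2)$, we have

$$\kappa S\le U_0\le CS. \tag{12}$$

**Step 5: removing the large input term.** By (8), the large part of $G$ is a time derivative:

$$G=\tfrac{d}{dt}(d_2+2\delta w)+\gamma d_2+2\delta(cw-z^*d_1).$$

Set $U=U_0-u(d_2+2\delta w)$. Since $|d|+|w|\le C\sqrt S$, inequality (11) gives

$$\dot U\le-\kappa S+C(|u|+|\dot u|)\sqrt S\le-\tfrac\kappa2S+C(u^2+\dot u^2). \tag{13}$$

**Step 6: the coupled system.** We have $f-f^*=\varepsilon(\langle d_1\rangle-\theta_1)$ and $\langle d_1\rangle^2\le\langle S\rangle/s^2$. The equation for $\dot\theta_1$ and the Lemma therefore give

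$$u^2+\dot u^2\le C|\theta|^2+\frac{C}{s^2}\langle S\rangle,\qquad \dot V\le-\frac{\kappa_0}2|\theta|^2+\frac C{s^2}\langle S\rangle .$$

Define $\mathcal L=\langle U\rangle+sV$. Averaging (13) over the group yields

$$\dot{\mathcal L}\le-\Big(\frac\kappa2-\frac Cs\Big)\langle S\rangle-\Big(\frac{\kappa_0s}2-C\Big)|\theta|^2 .$$

Moreover,

$$|U-U_0|\le C|\theta|\sqrt S\le Cs^{-1/2}\big(S+s|\theta|^2\big).$$

With (12), this shows that for large $s$ the function $\mathcal L$ lies between two positive constant multiples of $\langle S\rangle+s|\theta|^2$. Hence

$$\dot{\mathcal L}\le-2\lambda\mathcal L,$$

with $\lambda>0$ independent of $s$, $N$ and $\varepsilon\in I$.

If $z_i(0)\ge0$, then $z_i(t)>0$ for $t>0$, so this inequality applies from any positive time onwards. It bounds every coordinate, so the solution exists for all positive time. It also gives stability and the stated rate. ∎

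### C. Proof of Theorem 2

At a homogeneous steady state with $N\ge2$, consider perturbations of the group that sum to zero and leave the external system unperturbed. They form an invariant subspace of the linearization, as in the master stability decomposition [11]. On this subspace each oscillator evolves by the pinned Jacobian $J$. So **every eigenvalue of $J$ is an eigenvalue of the full Jacobian.**

A pinned equilibrium of (1) at level $L$ satisfies

$$\Omega x=-ay,\qquad z=b/\nu,\qquad \varepsilon L=\varepsilon x+\Omega y+z, \tag{14}$$

where $\nu=c-x$. In particular $xy\le0$. The Jacobian is

$$
J=\begin{pmatrix}-\varepsilon-2\delta xy&-\Omega-2\delta y^2&-1\\ \Omega+2\delta x^2&a+2\delta xy&0\\ z&0&-\nu\end{pmatrix}.
$$

Its upper left $2\times2$ block has trace $\eta=a-\varepsilon$ and determinant

$$D=\Omega^2+2\delta\Omega(x^2+y^2)-a\varepsilon-2\delta xy(a+\varepsilon)\ \ge\ \Omega^2-a\varepsilon .$$

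The characteristic polynomial $\mu^3+a_2\mu^2+a_1\mu+a_0$ of $J$ has coefficients

$$a_2=\nu-\eta,\qquad a_1=D-\nu\eta+z,\qquad a_0=\nu D-zJ_{22}.$$

Since $J_{22}\le a$, for $z>0$ we get

$$a_2a_1-a_0\le-\eta\big[D+\nu(\nu-\eta)\big]+z(\nu+\varepsilon). \tag{15}$$

In terms of the eigenvalues, $a_2a_1-a_0=-(\mu_1+\mu_2)(\mu_1+\mu_3)(\mu_2+\mu_3)$. This is nonnegative when no eigenvalue has positive real part. A negative right side in (15) therefore implies instability.

At the reference values, (14) gives

$$|x|\le\frac{a|y|}{\omega+\delta y^2}\le\frac a{2\sqrt{\omega\delta}}<2.3,\qquad \nu>6.1,\qquad 0<z<0.066. \tag{16}$$

**(a)** Here $0.012\le\eta<0.15$ and $D>0.14$. Thus

$$\eta\nu(\nu-\eta)\ge0.012\cdot6.1\cdot5.95>0.43,\qquad z(\nu+\varepsilon)=b(1+\varepsilon/\nu)<0.41 .$$

By (15), every pinned equilibrium has an eigenvalue with positive real part.

It remains to show that every steady state is homogeneous. The solutions of (14) form a single smooth curve $(p(y),L(y))$, $y\in\mathbb R$. Differentiating the equilibrium condition gives $Jp'+\varepsilon L'e_1=0$, with $p'\neq0$. Now $a_0>6.1\cdot0.14-0.066\cdot0.15>0$, so $J$ is invertible and $L'$ never vanishes. Each level $L$ therefore has at most one pinned equilibrium, and all oscillators must occupy it.

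**(b)** The construction in Step 1 works for every $\varepsilon>0$. As $s\to\infty$, we have $D\to\infty$, while $\nu\to c$ and $z\to b/c$. Since $\eta>0$, the right side of (15) becomes negative.

**(c)** At a homogeneous steady state with $h=0$,

$$g:=\varepsilon(X-x)=\Omega y+z=\sigma(m-1)X,\qquad\text{so}\qquad x=X\Big(1-\frac{\sigma(m-1)}\varepsilon\Big).$$

If $m<1$, then $|x|\ge|X|>\sqrt{\beta(r-1)}=8$, contradicting (16). So $1\le m\le r$. Since $\varepsilon\ge240=\sigma(r-1)$, both $x$ and $g$ are nonnegative multiples of $X$.

If $X<0$, then $x\le0$, so $y\ge0$ and $g=\Omega y+z>0$, a contradiction. Hence $X\ge0$, $y\le0$ and $g\ge0$. It follows that $\Omega|y|\le z$, which gives $|y|<0.17$ and $|x|<0.07$.

Then $J_{22}>0$ and $D<0.17-0.15\varepsilon+10^{-4}(\varepsilon+0.15)<0$. Thus $a_0<0$, and $J$ has a positive real eigenvalue. ∎

### D. Proof of Theorem 3

Suppose first that there is a steady state with $|X_i^*|\ge X_c$ at every node. We sum (6) with weights $n_i$, as is standard for diffusively coupled passive systems [12]:

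$$\frac d{dt}\sum_in_iV_i\le-\kappa_0\sum_in_i|\theta^{(i)}|^2-\frac{2\varepsilon}\sigma\sum_{\text{edges }\{i,j\}}\big(\theta_1^{(i)}-\theta_1^{(j)}\big)^2 .$$

This proves global exponential stability. It remains to find such a steady state.

Let $P_{ij}=1/n_i$ for $j\sim i$, and $P_{ij}=0$ otherwise. The matrix

$$\Pi=\sigma\big[(\sigma+\varepsilon)\mathbb 1-\varepsilon P\big]^{-1}=\frac\sigma{\sigma+\varepsilon}\sum_{l\ge0}\Big(\frac{\varepsilon P}{\sigma+\varepsilon}\Big)^l$$

has row sums $1$. Its entries are positive because the graph is connected. The steady-state equations reduce to

$$\mathbf X=\Pi\,\mathbf Y+h(e_0-\Pi e_0),\qquad Y_i=\frac{\beta rX_i}{\beta+X_i^2}.$$

Since $|Y_i|\le r\sqrt\beta/2$, Brouwer's theorem gives a solution. At every node it satisfies

$$|X_i|\ge h\min\Big\{1-\Pi_{00},\ \min_{j\ge1}\Pi_{j0}\Big\}-\frac{r\sqrt\beta}2 ,$$

which exceeds $X_c$ for large $h$.

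For the star, take $X_0^*=\xi$ and $X_i^*=-\xi$ for $i\ge1$. All the steady-state equations reduce to

$$\varepsilon(h-2\xi)-\sigma\big(1-m(\xi)\big)\xi=0 .$$

If $h\ge(2+\sigma/\varepsilon)X_c$, the left side is positive at $\xi=X_c$. It tends to $-\infty$ as $\xi\to\infty$, so there is a root $\xi>X_c$. ∎

### E. Proof of Theorem 4

We prove the global statement first, by a small-gain argument [13]. Take $X^*=X_c$, and choose

$$\alpha=\frac{\varepsilon(x^*-L)}{\tau\sigma(1-m)X_c},\qquad h=\alpha X_c-L .$$

In the time $\tau t$, the external system obeys (2) with $f=\varepsilon(\langle x\rangle-x_{ext})/(\alpha\tau)$. Our choices therefore give a steady state with $p_i=p^*$ and $x_{ext}=L$.

Put $v=x_{ext}-L=\alpha\theta_1$. Since $(\langle x\rangle-x^*)^2\le\langle W\rangle$, the Lemma gives

$$\alpha^2\dot V\le-\frac{\tau\kappa_0}2\alpha^2|\theta|^2+\frac{2\varepsilon^2}{\sigma^2\kappa_0\tau}\langle W\rangle .$$

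Adding the group average of (5), we get

$$\frac d{dt}\big(\langle W\rangle+\alpha^2V\big)\le-\Big(\kappa-\frac{2\varepsilon^2}{\sigma^2\kappa_0\tau}\Big)\langle W\rangle-\Big(\frac{\tau\kappa_0}2-C\Big)\alpha^2|\theta|^2 .$$

Both brackets are positive for large $\tau$, independently of $N$. This proves exponential convergence.

The implication (iii)⇒(i) is immediate, and (i)⇒(ii) follows from the first paragraph of Appendix C.

For (ii)⇒(iii), the implicit function theorem continues $p^*$ to nearby levels, with $dp^*/dL=-\varepsilon J^{-1}e_1\ne0$. A pinned equilibrium with $x^*=L$ is a zero of $F$, and these zeros are isolated. After a small change of $L$, we may thus assume that $x^*\ne L$ and that $J$ is still stable.

A quadratic Lyapunov function for $J$ satisfies (5) for the linearized oscillator. The Lemma holds for the linearized Lorenz equations by the same computation. The argument above, applied to the linearized coupled system, then gives (iii). ∎

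### F. Proof of Corollary 5

Place all $M$ copies at the same equilibrium. Replace $V$, $|\theta|^2$, $\theta_1$ and $\theta_2$ by their averages over the copies. Every copy receives the same force, so inequality (6) and the equation for $\dot\theta_1$ are unchanged, and $\theta_1^2+\theta_2^2\le|\theta|^2$ still holds. The proofs use no other property of the external system. ∎
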